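\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\CP{\mathbb{C}P}
\def\C{\mathbb{C}}
\def\disk{\mathbb{D}}
\def\uc{\mathbb{S}^1}
\def\ol{\overline}
\def\d{\partial}
\def\si{\sigma}
\def\eps{\varepsilon}
\def\Bc{\mathcal{B}}
\def\Hc{\mathcal{H}}
\def\Lc{\mathcal{L}}

\begin{document}

\title{Captures, matings and square roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mashanova and Timorin showed that the boundaries of capture components in the
slices $Per_k(0)$ contain arcs of matings.
We give a short proof, which needs neither regluing nor a topological model of the capture.
\end{abstract}

\maketitle

\section{Introduction}

{\em Mating}, a construction of Douady and Hubbard, pastes two polynomial
dynamical systems together.
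Write $K_c$ and $J_c$ for the filled Julia set and the Julia set of $p_c(z)=z^2+c$.
If $J_c$ is connected and locally connected, let $\gamma_c(\theta)$ be the landing
point of the external ray of angle $\theta$.
Given two such polynomials, divide $K_c\sqcup K_{c'}$ by the smallest equivalence
relation that identifies $\gamma_c(\theta)$ with $\gamma_{c'}(-\theta)$ for all $\theta$.
The map induced on the quotient is the mating $p_c\sqcup p_{c'}$.

The slice $Per_k(0)$ consists of the conjugacy classes of quadratic rational functions
with marked critical points $c_1$, $c_2$, where $c_1$ has minimal period $k$
\cite{R92,Mil}.
Some of its hyperbolic components are centered at {\em captures} of polynomials, in the
sense of B. Wittner \cite{W}.
I. Mashanova and V. Timorin \cite{MT} found arcs of matings on the boundaries of these
components.
We give a new proof of their main results, which appear below as
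Theorems \ref{t:main}, \ref{t:end} and \ref{t:cut}.

The proof in \cite{MT} compares two topological models of the capture.
One comes from the lamination model of M. Rees \cite{R92}, and the other from the
regluing theorem of \cite{T}.
We go directly from the polynomial to the boundary map $f$.
Sliding the critical value along an internal ray gives a homotopy.
Repeated square roots of this homotopy converge to a semi-conjugacy onto $f$.
A comparison of lengths shows that its fibers contain finitely many external angles,
and a degree argument then identifies the fibers with the classes of the mating.
Neither of the two models is used.
Nor do we need Moore's theorems, the Rees--Tan Lei criterion or the theory of minor leaves.

The plan of constructing a semi-conjugacy by pulling back, and then showing that its fibers
are connected finite unions of rays, is that of Rees and Shishikura \cite{R92,Sh}
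for critically finite matings.
Our model map $G$ is a degenerate version of a {\em precapture}.
In the critically finite case, precaptures are related to matings by W. Jung
\cite[Section 6]{J}.
Holomorphic motions are used near the boundaries of capture components in
\cite{AY,T,MT}, and Subsection \ref{ss:slide} adapts those arguments.
For $k=2$, much larger families of matings were obtained with puzzles by
Aspenberg and Yampolsky \cite{AY} and by Dudko \cite{D}.

\paragraph{\em Organization of the paper}
Section 2 contains the definitions and the general theorems that we quote.
In Section 3, we construct the semi-conjugacy.
In Section 4, we find its fibers and deduce the main theorems.

\section{Captures, laminations and parameter slices}
This section fixes the notation used in the rest of the paper.

\subsection{Capture paths}
\label{ss:cap}
Let $p=p_c$ be a polynomial, for which $0$ has minimal period $k\ge 2$.
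Set $K=K_c$, $J=J_c$ and $\Omega=\CP^1-K$.
Let $U$ be the interior of $K$, and $A$ the union of the $k$ periodic components of $U$.
The B\"ottcher parameterization of the component containing $0$ extends to an embedding
$\psi:\ol\disk\to K$ with $p^{\circ k}(\psi(z))=\psi(z^2)$.
That of $\Omega$ extends to a continuous map $\Psi:\ol\disk\to\ol\Omega$ with
$$
p(\Psi(z))=\Psi(z^2),\qquad \Psi(-z)=-\Psi(z),\qquad
\Psi(e^{-2\pi i\theta})=\gamma_c(\theta).
$$

Choose a non-periodic iterated preimage $v$ of $0$, and let $m$ be minimal with
$p^{\circ m}(v)=0$.
The component $V$ of $U$ containing $v$ is not periodic, and $p^{\circ m}$ maps $\ol V$
homeomorphically onto $\psi(\ol\disk)$.
For $\zeta=e^{2\pi i\varkappa}$, the {\em internal ray} $r:[0,1]\to\ol V$ of angle
$\varkappa$ is given by $p^{\circ m}(r(s))=\psi(s\zeta)$.
Let $\vartheta$ be an external angle of $b=r(1)$, and set $a=e^{-2\pi i\vartheta}$,
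so that $\Psi(a)=b$.
The arc $\beta$ that goes from $\infty$ to $b$ along $\Psi[0,a]$, and then to $v$ along $r$,
is the {\em capture path} of external angle $\vartheta$ and internal angle $\varkappa$.
(Any arc from $\infty$ to $v$ meeting $J$ just once can be deformed to one of these.)

A {\em path homeomorphism} $\si_\beta$ is a homeomorphism of the sphere that sends
$\infty$ to $v$ and is supported in a Jordan disk around $\beta$ disjoint from
$$
O=\{p^{\circ j}(v)\,|\,j\ge 1\}.
$$
The branched covering $g=\si_\beta\circ p$ has post-critical set $O\cup\{v\}$.
A rational function $H$ is the {\em capture} of $p$ along $\beta$ if it is combinatorially
equivalent to $g$.
This means that $\phi_0\circ g=H\circ\phi_1$ for orientation preserving homeomorphisms
$\phi_0$, $\phi_1$ isotopic relative to $O\cup\{v\}$.
By Alexander's trick, {\em two capture paths ending at $v$ define the same capture if they
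lie inside one closed Jordan disk disjoint from $O$.}

The following fact is essentially \cite[Lemma 2.2]{MT}, where it is proved with laminations.

\begin{lem}
\label{l:nonper}
The point $b$ is not periodic.
\end{lem}

\begin{proof}
Otherwise $p^{\circ n}(b)=b$ for some multiple $n\ge m$ of $k$.
Then $p^{\circ n}(r)$ and $p^{\circ 2n}(r)$ are internal rays of the same periodic component
landing at $b$, so they coincide.
Thus $p^{\circ n}$ maps the arcs $r$ and $p^{\circ n}(r)$, which meet only at $b$, onto the
same arc.
This is impossible, because $p^{\circ n}$ is injective near $b$.
\end{proof}

\subsection{Critical leaf laminations}
\label{ss:lam}
The diameter $\ell_0$ with endpoints $\pm\sqrt a$ cuts $\ol\disk$ into two closed
{\em halves}.
{\em Pullbacks} of $\ell_0$ are geodesic chords defined inductively.
The chord $\ell_0$ is a pullback, and so is any chord $xy$ contained in a half such that
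$x^2y^2$ is a pullback.
Since $a$ is not periodic under squaring, every pullback has exactly one such preimage in
each half.
The pullbacks, their limits and the points of $\uc$ are the {\em leaves} of the
{\em critical leaf lamination} $\Lc$.
Leaves do not cross \cite{Th}.
{\em Gaps} are the closures of the components of $\disk-\bigcup\Lc$.

We call leaves and gaps {\em cells}.
The {\em vertices} of a cell are its points in $\uc$, and the cell is their hyperbolic
convex hull.
As in any lamination, the cells cover $\ol\disk$, two intersecting cells share a vertex,
and a Hausdorff limit of cells lies in a cell.

Let $\approx$ be the smallest equivalence relation on $\CP^1$ that collapses $\Psi(S)$ for
every cell $S$ with finitely many vertices.
The {\em mating} $p\sqcup\Lc$ is the map induced on $\CP^1/\!\approx$ by $p|_K$
(we will see that every class meets $K$).
In \cite{MT} it is denoted by $p_c\sqcup\Lc_\vartheta$.
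Our signs are fixed by the requirement that $\Psi(\ell_0)$ connect the two preimages of $b$.

\subsection{Hyperbolic components and angles}
\label{ss:hyp}
We regard $Per_k(0)$ as a Riemann surface, passing to the normalization if necessary.
The set $\Bc$ of parameters, for which $c_2$ lies in the immediate basin of the cycle of
$c_1$, is the union of finitely many hyperbolic components, those of {\em type B}
\cite{R90,Mil}.
Represent $\lambda\notin\Bc$ by the function $f_\lambda$ with $c_1=0$, $c_2=\infty$ and
$f_\lambda(0)=1$.
Then
$$
f_\lambda(z)=M_\lambda(z^2)
$$
for a M\"obius map $M_\lambda$.
Let $A_\lambda$ be the immediate basin of the cycle of $0$, and
$w_\lambda=f_\lambda(\infty)$ the free critical value.
Note that $w_\lambda\notin A_\lambda$, since its only preimage is $\infty$.

We use the $\lambda$-lemma in S\l odkowski's form \cite{MSS,Sl}: a holomorphic motion of
a subset of $\CP^1$ over a disk extends to a holomorphic motion of $\CP^1$, and the latter is
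a continuous family of homeomorphisms.

Suppose that the capture $H$ of $p$ along $\beta$ exists.
Let $\Hc$ be its hyperbolic component, and $\Lambda$ the component of $Per_k(0)-\ol\Bc$
containing $\Hc$.
For $\lambda\in\Lambda$, the B\"ottcher parameterization $\psi_\lambda$ of the Fatou
component containing $0$ is defined on all of $\disk$ and is holomorphic in $\lambda$.
So are the induced parameterizations of the other components of $A_\lambda$.
Hence, locally in $\Lambda$, the set $\ol A_\lambda$ moves holomorphically.
This motion is {\em equivariant}, i.e. it conjugates the dynamics.

By a theorem of K. Pilgrim \cite{P}, all Fatou components of a critically finite quadratic
rational function not conjugate to a polynomial are Jordan domains.
This applies to $H$.
Therefore every $\psi_\lambda$, $\lambda\in\Lambda$, extends to an embedding of $\ol\disk$,
and the function
$$
\Theta(\lambda)=\psi_\lambda^{-1}(f_\lambda^{\circ m}(w_\lambda))
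$$
is well defined and continuous on $\ol\Hc-\ol\Bc$.
(This is our only use of \cite{P}.)
It maps $\Hc$ conformally onto $\disk$ \cite{R90} and vanishes at $H$.
At a point $\lambda\in\d\Hc-\ol\Bc$ we have $|\Theta(\lambda)|=1$, because $f_\lambda$ is
not hyperbolic.
If $\Theta(\lambda)=e^{2\pi i\varkappa}$, then $\varkappa$ is the {\em angle} of $\lambda$.

\subsection{Three general theorems}
The first theorem is the usual pullback argument for a combinatorial equivalence.
It goes back to \cite{R92,Sh}; in this form, see \cite{CPT}.

\begin{thm}
\label{t:semi}
Let a critically finite branched covering $g$ of the sphere be holomorphic near its cycles
containing critical points, and combinatorially equivalent to a rational function $H$.
Then there is a continuous surjection $\phi$ with $\phi\circ g=H\circ\phi$ that agrees with
the equivalence on the post-critical set, is conformal near these cycles, and has one-point
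fibers over the Fatou set of $H$.
\end{thm}

A rational function is {\em semi-hyperbolic} if it has no parabolic cycles and no recurrent
critical points in its Julia set.
The second theorem is a standard consequence of Ma\~n\'e's theorem \cite{Man}.
See \cite[Theorem 2.1]{CJY} for polynomials and \cite[Sections 1, 2]{Mih} for rational
functions.
Distances are spherical.

\begin{thm}
\label{t:mane}
Let $f$ be semi-hyperbolic, with Julia set $J_f$.
Then its Fatou set consists of attracting basins.
Moreover, there are positive constants $\eps$, $C$, $D$ and $\mu<1$ such that, for all
$x\in J_f$ and $n\ge 0$, every component of the preimage of the disk $B(x,\eps)$ under
$f^{\circ n}$ has diameter at most $C\mu^n$ and maps onto this disk with degree at most $D$.
\end{thm}

The third theorem is needed only to replace $\Lc$ with a polynomial, a step for which
\cite{MT} likewise appeals to the work of Yoccoz.
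See \cite{DH} for rational angles and \cite[Theorem 1.1]{GZ} for irrational angles.

\begin{thm}
\label{t:land}
If $\theta$ is not in the closure of $\{2^n\theta\,|\,n\ge 1\}\subset\mathbb R/\mathbb Z$,
then the parameter ray of angle $\theta$ lands at a point $c'$ of the Mandelbrot set.
The polynomial $p_{c'}$ is semi-hyperbolic, the set $K_{c'}=J_{c'}$ is locally connected,
and $\gamma_{c'}(\theta)=c'$.
\end{thm}

\section{Square roots and a semi-conjugacy}
Let $\lambda_1\in\d\Hc-\ol\Bc$ be a point, whose angle is the internal angle $\varkappa$
of $\beta$.
For $0\le t<1$, set $\lambda_t=\Theta^{-1}(t\zeta)$.
We abbreviate the subscript $\lambda_t$ to $t$, and write $f=f_1$.
Thus $f_0=H$.
In this section, we slide the critical value along the internal ray, both for the formal
capture and in the slice, and use the two deformations to map the plane of $p$ to the plane
of $f$.

\subsection{Sliding in the polynomial plane}
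Set
$$
X=\ol A\cup\bigcup_{j=0}^{m-1}p^{\circ j}(r[0,1]),\qquad X^\circ=X\cap U.
$$
Both sets are forward invariant, $X^\circ$ is dense in $X$, and $p(X)$ is disjoint from $V$.

\begin{lem}
\label{l:sigma}
There is a continuous family of maps $\si_t:\CP^1\to\CP^1$, $t\in[0,1]$, such that
\begin{enumerate}
\item $\si_t$ is the identity on $p(X)$, and $\si_t(\infty)=r(t)$;
\item $\si_t$ is a homeomorphism for $t<1$, and $\si_0$ is a path homeomorphism for $\beta$;
\item $\si_1$ is the identity on $K$, and $\si_1(\Psi(z))=\Psi(z+(1-|z|)a)$.
\end{enumerate}
\end{lem}

\begin{proof}
The arc $\beta$ can meet $p(X)$ only at $b$.
By Lemma \ref{l:nonper}, the point $b$ lies on no arc $p^{\circ j}(r)$ with $j\ge 1$.
It lies in the closure of at most one component of $A$.
Indeed, two such closures have at most one common point, by the maximum principle, and this
point is periodic.
Take a thin tube around $\beta$.
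If $b\in\ol A$, remove from it the sector at $b$ occupied by $A$.
(The finite graph $\beta\cup\d A$ can be made polygonal by a homeomorphism of the sphere,
so this presents no difficulty.)
We obtain a closed Jordan disk $\Delta$, whose interior contains $\beta-\{b\}$ and is
disjoint from $p(X)$.

For $x\in\disk$ and $y\in\ol\disk$, define a self-map of $\ol\disk$ by
$$
\rho_{x,y}((1-s)x+sz)=(1-s)y+sz,\qquad z\in\uc,\ s\in[0,1].
$$
It is the identity on $\uc$, moves points by at most $|x-y|$, and is a homeomorphism if
$y\in\disk$.
Let $\tau_t$ be $\Psi\circ\rho_{0,ta}\circ\Psi^{-1}$ on $\Omega$ and the identity on $K$.
Identify $\Delta$ with $\ol\disk$.
For $t<1$, let $\rho_t$ be $\rho_{\Psi(ta),r(t)}$ on $\Delta$ and the identity elsewhere.
As $t\to 1$, both $\Psi(ta)$ and $r(t)$ tend to $b$, so $\rho_t$ tends uniformly to
$\rho_1=id$.
Set $\si_t=\rho_t\circ\tau_t$.
\end{proof}

\subsection{Sliding in the parameter slice}
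\label{ss:slide}
We begin with the endpoint of the deformation.

\begin{lem}
\label{l:nonrec}
The point $w_1$ lies in $J_f-\ol A_1$ and is not in the closure of
$\{f^{\circ n}(w_1)\,|\,n\ge1\}$.
The function $f$ is semi-hyperbolic, and its Fatou set is the basin of the cycle of $0$.
\end{lem}

\begin{proof}
We have $f^{\circ m}(w_1)\in\d A_1$, so $w_1\in J_f$.
Suppose that $w_1$ is a limit of points $x_n\in A_1$.
Let $x_n(\lambda)$ and $x(\lambda)$ be the trajectories of $x_n$ and $w_1$ under the motion
of $\ol A_\lambda$.
The functions $w_\lambda-x_n(\lambda)$ have no zeros near $\lambda_1$, while their limit
vanishes at $\lambda_1$.
By Hurwitz's theorem, $w_\lambda=x(\lambda)\in\d A_\lambda$ for all $\lambda$ near
$\lambda_1$.
This is false for $\lambda\in\Hc$.

The point $w_1$ is not periodic, since it is in $J_f$ and its only preimage is critical.
Its orbit eventually stays in the closed set $\ol A_1\not\ni w_1$.
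Hence neither $w_1$ nor $\infty$ is recurrent.
There is no critical point left for a parabolic basin or for a second attracting basin,
and Theorem \ref{t:mane} applies.
\end{proof}

\begin{lem}
\label{l:ray}
We have $\lambda_t\to\lambda_1$ as $t\to 1$.
\end{lem}

\begin{proof}
The holomorphic equation $f_\lambda^{\circ m}(w_\lambda)=\psi_\lambda(\zeta)$ holds at
$\lambda_1$ and fails in $\Hc$.
So it has no solutions on any sufficiently small circle $\Gamma$ around $\lambda_1$.
Then $\Theta(\Gamma\cap\ol\Hc)$ misses some round disk $B$ centered at $\zeta$.
The connected set $\Theta^{-1}(B\cap\disk)$ misses $\Gamma$ and accumulates at $\lambda_1$.
Hence it lies inside $\Gamma$.
\end{proof}

For $\lambda\in\Hc$, the map $f_\lambda^{\circ m}$ takes the Fatou component of $w_\lambda$
conformally onto $\psi_\lambda(\disk)$.
Let $r_\lambda:[0,1]\to\CP^1$ be the closed internal ray of angle $\varkappa$ in that
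component, and define $X_\lambda$ from $A_\lambda$ and $r_\lambda$ as $X$ was defined from
$A$ and $r$.
By the choice of $\lambda_t$, we have $w_t=r_t(t)$ for $t<1$.

\begin{lem}
\label{l:iota}
There is an isotopy $\iota_t$, $t\in[0,1]$, of the sphere such that $\iota_0=id$,
the map $\iota_t$ takes $A_0$ conformally onto $A_t$, and
$$
f_t\circ\iota_t=\iota_t\circ H\ \text{ on }X_0,\qquad \iota_t(r_0(t))=w_t.
$$
\end{lem}

\begin{proof}
B\"ottcher coordinates give an equivariant holomorphic motion of $X_\lambda$ over the
disk $\Hc$.
We construct a second motion near $\lambda_1$.
Lift the path $s\mapsto\psi_1(s\zeta)$ under $f^{\circ m}$ to a path $r_1$ ending at $w_1$,
and set
$$
X^j=\ol A_1\cup\bigcup_{i\ge j}f^{\circ i}(r_1[0,1]),\qquad 0\le j\le m.
$$
By Lemma \ref{l:nonrec}, the compact set $X^1$ does not contain $w_1$.
Suppose that $j\ge 1$ and that the motion of $X^m=\ol A_1$ has been extended equivariantly
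to $X^j$.
For $\lambda$ close to $\lambda_1$, the critical value $w_\lambda$ stays off the moving set,
and the other critical value $f_\lambda(0)$ is a trajectory of the motion.
Hence the motion lifts uniquely under $f_\lambda$, and this extends it equivariantly to
$X^{j-1}\subset f^{-1}(X^j)$.
By induction, $X^0$ moves over a disk around $\lambda_1$.

For $t$ close to $1$, this disk contains $\lambda_t$ by Lemma \ref{l:ray}, and $r_1$ moves
to a path $r'_t$ with $f_t^{\circ m}(r'_t(s))=\psi_t(s\zeta)$.
The points $r'_t(t)$ and $w_t$ are close to $w_1$ and have the same image under
$f_t^{\circ m}$.
They coincide, since $w_1$ is not a critical point of $f^{\circ m}$.
Thus $r'_t=r_t$, and the two motions have the same trajectories for such $t$.
Extend both motions to the sphere.
Follow the first one along $\lambda_t$ until $t$ is close to $1$, and the second one
afterwards.
\end{proof}

\subsection{Square roots}
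Apply Theorem \ref{t:semi} to $g=\si_0\circ p$.
We get a map $\phi$ with
$$
H\circ\phi=\phi\circ\si_0\circ p,\qquad \phi(0)=0,\qquad \phi(v)=w_0.
$$
On $X$, the first equation reads $H\circ\phi=\phi\circ p$.
It shows that $\phi$, being holomorphic near the cycle, is holomorphic on $A$.
By the uniqueness of B\"ottcher coordinates, $\phi:A\to A_0$ is the conformal isomorphism
preserving them.
The path $\phi\circ r$ starts at $w_0$ and is a lift of $s\mapsto\psi_0(s\zeta)$ under
$H^{\circ m}$, so it equals $r_0$.
Therefore, the maps $\xi_t=\iota_t\circ\phi$ satisfy
\begin{equation}
\label{e:xi}
f_t\circ\xi_t=\xi_t\circ p\ \text{ on }X,\qquad \xi_t(0)=0,\qquad \xi_t(r(t))=w_t.
\end{equation}

Call a continuous map $h:\CP^1\to\CP^1$ {\em admissible} if $h=\phi$ on $X$, and
$h^{-1}(\phi(x))=\{x\}$ for all $x\in X^\circ$.
The map $\phi$ itself is admissible, because $\phi(X^\circ)$ lies in the Fatou set of $H$.

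\begin{lem}
\label{l:root}
Let $h_s$, $s\in I=[0,n]$, $n\ge 0$, be a continuous family of admissible maps with
$h_0=\phi$.
There is a unique continuous family of maps $u_{t,s}$, $(t,s)\in[0,1]\times I$, such that
$u_{0,0}=\phi$ and
$$
f_t\circ\iota_t\circ u_{t,s}=\iota_t\circ h_s\circ\si_t\circ p.
$$
The maps $u_{t,s}$ are admissible, and the maps $\iota_t\circ u_{t,s}$ are odd.
\end{lem}

\begin{proof}
The equation says that $R(t,s,z)=\iota_t(u_{t,s}(z))$ is a square root of
$$
E(t,s,z)=M_t^{-1}\circ\iota_t\circ h_s\circ\si_t\circ p(z).
$$
By \eqref{e:xi}, we have $M_t(0)=\xi_t(c)$ and $M_t(\infty)=\xi_t(r(t))$.
For $t<1$, both $c$ and $r(t)$ belong to $X^\circ$, and $\si_t$ is a homeomorphism.
So $E=0$ only at $z=0$, and $E=\infty$ only at $z=\infty$.
Thus $E$ maps $Z=[0,1)\times I\times\C^*$ to $\C^*$.
By homotopy lifting, the square root $\phi$ of $E(0,0,\cdot)$ extends uniquely to a
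continuous square root $R$ on $Z$.

This root extends continuously to $[0,1]\times I\times\CP^1$.
Where $E$ is $0$ or $\infty$, this is clear.
Near any other point, $E$ has two continuous square roots.
The point has arbitrarily small neighborhoods, whose intersections with $Z$ are connected,
so $R$ agrees there with one of the two.
Next, the ratio $R(t,s,-z)/R(t,s,z)=\pm1$ is constant on $Z$.
It equals $-1$, since $\phi$ is injective near $0$.

It remains to check admissibility.
Let $x\in X^\circ$.
By \eqref{e:xi}, we have $R(t,s,x)=\pm\xi_t(x)$.
If $x\ne0$, then $\xi_t(x)\ne0$.
Also $\xi_t(x)\ne\infty$, since otherwise $\phi(p(x))=\phi(r(t))$, and the point
$p(x)\in U-V$ would equal $r(t)\in\ol V$.
Hence
\begin{equation}
\label{e:sign}
\xi_t(x)\ne-\xi_t(x)\quad\text{for all } t\in[0,1],\ x\in X^\circ-\{0\}.
\end{equation}
So the sign does not depend on $(t,s)$, and it is $+$ at $(0,0)$.
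This gives $u_{t,s}=\phi$ on $X^\circ$, hence on $X$.
Finally, suppose that $u_{t,s}(z)=\phi(x)$.
Then $h_s(\si_t(p(z)))=\phi(p(x))$, so $\si_t(p(z))=p(x)$.
By Lemma \ref{l:sigma}, the point $p(x)$ is its own only $\si_t$-preimage.
Thus $z=\pm x$, and $z=x$ by oddness and \eqref{e:sign}.
\end{proof}

Apply the lemma with $n=0$, and set $h_t=u_{t,0}$ for $t\in[0,1]$.
Then apply it with $n=1,2,\dots$, each time setting $h_{s+1}=u_{1,s}$.
By uniqueness, this defines a continuous family of admissible maps $h_s$ for all $s\ge0$.
The maps $\Phi_s=\iota_1\circ h_s$ are odd for $s\ge1$, and
\begin{equation}
\label{e:pull}
f\circ\Phi_{s+1}=\Phi_s\circ G,\qquad\text{where }G=\si_1\circ p.
\end{equation}
The map $G$ equals $p$ on $K$, takes $\ol\Omega$ to itself, and collapses the critical leaf
$\Psi(\ell_0)$ to $b$.

\subsection{The limit map}
We now let $s$ tend to infinity.

\begin{prop}
\label{p:Phi}
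The maps $\Phi_s$ converge uniformly to an odd continuous map $\Phi$ such that
$f\circ\Phi=\Phi\circ G$ and $\Phi(b)=w_1$.
It takes $\ol\Omega$ into $J_f$, and it takes $U$ injectively and holomorphically into the
Fatou set of $f$.
\end{prop}

\begin{proof}
Set $Y=\CP^1-A_1$.
By admissibility, every $\Phi_s$ equals $\xi_1$ on $X$ and maps $\CP^1-A$ into $Y$.
The compact sets $(f^{\circ n})^{-1}(Y)$ decrease to $J_f$ by Lemma \ref{l:nonrec}.
Take the constants of Theorem \ref{t:mane}, and fix $N$ such that $(f^{\circ N})^{-1}(Y)$
lies in the $\eps/2$-neighborhood of $J_f$.
Divide $[0,1]$ into $L$ intervals, on each of which all the paths $s\mapsto\Phi_{N+s}(z)$
have diameter less than $\eps/2$.

For $n\ge N$ and $z\in\CP^1$, consider the path $\alpha(s)=\Phi_{n+s}(z)$, $s\in[0,1]$.
By \eqref{e:pull}, we have $f^{\circ n}(\alpha(s))=\Phi_s(G^{\circ n}(z))$.
If $G^{\circ n}(z)\in A$, then this does not depend on $s$, so $\alpha$ is constant.
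Otherwise it lies in $Y$.
In that case the path
$$
f^{\circ (n-N)}(\alpha(s))=\Phi_{N+s}(G^{\circ (n-N)}(z))
$$
consists of $L$ pieces, each contained in an $\eps$-disk centered in $J_f$.
Hence the diameter of $\alpha$ is at most $LC\mu^{n-N}$, which proves uniform convergence.

The limit $\Phi$ is odd, satisfies $f\circ\Phi=\Phi\circ G$, equals $\xi_1$ on $X$, and maps
$\CP^1-A$ into $Y$.
In particular, $\Phi(b)=w_1$.
The $f$-orbit of a point of $\Phi(\ol\Omega)$ stays in $Y$, so the point is in $J_f$.
Every orbit in $U$ enters $A$, which $\Phi$ maps conformally onto $A_1$.
So $\Phi$ maps $U$ holomorphically into the Fatou set, and two points of $U$ with the same
image have merging orbits.
If the points are different, then one step before merging they form a pair $\pm x\ne0$ with
$\Phi(x)=\Phi(-x)=-\Phi(x)$.
As $\infty\in J_f$, we get $\Phi(x)=0$.
But then $x\in A$, and so $x=0$, a contradiction.
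\end{proof}

\section{Matings on the boundaries of capture components}
In this section, we study the loop $\gamma=\Phi\circ\Psi:\uc\to J_f$, which satisfies
\begin{equation}
\label{e:loop}
\gamma(z^2)=f(\gamma(z)),\qquad \gamma(-z)=-\gamma(z).
\end{equation}
We show that it makes exactly the identifications prescribed by the mating.

\subsection{Fibers of the loop}
The first lemma uses itineraries with respect to $\ell_0$, as in \cite{BK}.

\begin{lem}
\label{l:cell}
The map $\gamma$ is constant on the vertices of every cell.
\end{lem}

\begin{proof}
Let $x$ and $y$ be vertices of one cell, and set $x_n=x^{2^n}$, $y_n=y^{2^n}$.
We claim that, for every $n$, the points $x_n$ and $y_n$ lie in a common half $D_n$.
If not, take the first $n$, for which $\ell_0$ crosses the chord $x_ny_n$.
Squaring preserves the cyclic order on a half-circle, except that it identifies the two ends.
So, if $1\le j\le n$ and a pullback crosses $x_jy_j$, then its preimage in $D_{j-1}$ crosses
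$x_{j-1}y_{j-1}$.
By induction, a leaf crosses $xy$, which is impossible.

Set $\eta=\Phi\circ\Psi:\ol\disk\to J_f$ and $T(z)=z^2+(1-|z|^2)a$, so that
$f\circ\eta=\eta\circ T$.
The map $T$ takes each half onto $\ol\disk$, collapsing $\ell_0$ to $a$ and making no other
identifications.
Let
$$
Q_n=\{z\in\ol\disk\,|\,T^{\circ j}(z)\in D_j\text{ for }0\le j<n\}.
$$
Then $T^{\circ n}:Q_n\to\ol\disk$ is onto, and preimages of continua under it are continua.
Write $\ol\disk$ as a union of $L$ continua, whose $\eta$-images have diameter less than $\eps$.
By Theorem \ref{t:mane}, the continuum $\eta(Q_n)$ is a union of $L$ continua of diameter at
most $C\mu^n$.
It contains $\gamma(x)$ and $\gamma(y)$ for every $n$, so these points coincide.
\end{proof}

The next proof is a form of the standard estimate for the measure of maximal entropy of a
pullback of bounded degree.

\begin{lem}
\label{l:finite}
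All fibers of $\gamma$ are finite.
\end{lem}

\begin{proof}
Fix $x\in J_f$, and let $W_n$ be the component containing $x$ of the preimage of
$B(f^{\circ n}(x),\eps)$ under $f^{\circ n}$.
By \eqref{e:loop}, the map $\gamma$ takes the two square roots of any $z\in\uc$ onto the two
$f$-preimages of $\gamma(z)$, counted with multiplicity.
By induction, the same holds for the roots of order $2^n$ and the $f^{\circ n}$-preimages.
So at most $D$ of these $2^n$ roots lie in $\gamma^{-1}(W_n)$.
Hence this open set has length at most $2\pi D\,2^{-n}$.

Choose $\delta>0$ such that arcs of length $\delta$ have $\gamma$-images of diameter less
than $\eps$.
The arc of length $2^{-n}\delta$ centered at a point of $\gamma^{-1}(x)$ is mapped into
$W_n$, because its image is connected.
For any finite subset of $\gamma^{-1}(x)$, these arcs are disjoint when $n$ is large.
Therefore $\gamma^{-1}(x)$ has at most $2\pi D/\delta$ points.
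\end{proof}

\subsection{The conjugacy}
To see that there are no further identifications, we need one topological remark.

\begin{lem}
\label{l:deg}
Let $\pi:\CP^1\to\CP^1$ be continuous, and $U$ a nonempty open set such that
$\pi^{-1}(\pi(z))=\{z\}$ for all $z\in U$.
Suppose that every component of every fiber of $\pi$ meets $\ol U$.
Then $\pi$ is onto, and its fibers are connected.
\end{lem}

\begin{proof}
By invariance of domain, $\pi$ is a local homeomorphism on $U$.
So it has degree $\pm1$ and is onto.
Suppose that a fiber $\pi^{-1}(x)$ is covered by disjoint open sets $N_1$, $N_2$ and meets
both.
Choose an open disk $B\ni x$ with $\pi^{-1}(B)\subset N_1\cup N_2$, and set
$W_i=N_i\cap\pi^{-1}(B)$.
The open set $W_i$ meets $\ol U$, hence contains a point $z_i\in U$.
The map $\pi:W_1\to B$ is proper.
Its degree, computed at $\pi(z_1)$, is $\pm1$, so it is onto.
Thus $\pi(z_2)$ has a second preimage, lying in $W_1$, a contradiction.
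\end{proof}

\begin{thm}
\label{t:main}
Let $0$ have minimal period $k$ under $p_c$.
Suppose that a capture path of external angle $\vartheta$ and internal angle $\varkappa$
defines a rational function $H$, and let $\Hc\subset Per_k(0)$ be the hyperbolic component
of $H$.
Let $f$ represent a point of $\d\Hc$ that has angle $\varkappa$ and is on the boundary of no
type B component.
Then $f$ is topologically conjugate to $p_c\sqcup\Lc$, where $\Lc$ is the critical leaf
lamination determined by $\vartheta$.
The conjugacy is conformal on the interior of $K_c$.
\end{thm}

\begin{proof}
Define $\pi:\CP^1\to\CP^1$ as $\Phi$ on $K$.
For every cell $S$, let $\pi$ map $\Psi(S)$ to the value of $\gamma$ at the vertices of $S$.
By Lemma \ref{l:cell} and the properties of cells listed in Subsection \ref{ss:lam}, this
makes $\pi\circ\Psi$ a well-defined continuous extension of $\gamma$ to $\ol\disk$.
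Hence $\pi$ is well defined and continuous, and it is constant on $\approx$-classes.

By Proposition \ref{p:Phi}, the fiber of $\pi$ through a point of $U$ is that point.
Any other fiber $\pi^{-1}(x)$ is the union of the sets $\Psi(S)$ over the cells $S$ with
vertices in $\gamma^{-1}(x)$.
By Lemma \ref{l:finite}, there are finitely many such cells, and each has finitely many
vertices.
Each $\Psi(S)$ is a continuum meeting $J\subset\ol U$.
By Lemma \ref{l:deg}, the map $\pi$ is onto and the fiber is connected.
A connected finite union of the compact sets $\Psi(S)$ lies in one $\approx$-class.

Thus $\pi$ induces a continuous bijection from the compact space $\CP^1/\!\approx$ to
$\CP^1$, that is, a homeomorphism.
It is a conjugacy, since every class meets $K$, and $\pi\circ p=f\circ\pi$ on $K$.
\end{proof}

The lamination can be replaced with a polynomial.

\begin{prop}
\label{p:poly}
In Theorem \ref{t:main}, the parameter ray of angle $-\vartheta$ lands at a point $c'$ of the
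Mandelbrot set, and $f$ is topologically conjugate to $p_c\sqcup p_{c'}$.
\end{prop}

\begin{proof}
We have $\gamma(a)=w_1$.
By Lemma \ref{l:nonrec} and \eqref{e:loop}, Theorem \ref{t:land} applies to $-\vartheta$.
Set $\gamma'(e^{2\pi i\theta})=\gamma_{c'}(\theta)$, so that the mating glues $\Psi(z)$ to
$\gamma'(z)$.
We need the standard fact that $K_{c'}$ is obtained from $\ol\disk$ by collapsing the cells.
It also follows from the arguments above.

Indeed, the rays corresponding to $\pm\sqrt a$ land at $0$ and separate the plane.
So $p_{c'}$ maps the $\gamma'$-image of each half-circle homeomorphically onto the locally
connected continuum $K_{c'}$.
The proof of Lemma \ref{l:cell} therefore applies to $\gamma'$, with $K_{c'}$, $p_{c'}$ and
the identity in place of $\ol\disk$, $T$ and $\eta$.
The proof of Lemma \ref{l:finite} applies without change.
Convex hulls of different fibers of $\gamma'$ are disjoint, since external rays do not cross.
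Hence each hull is a connected union of finitely many cells, and collapsing the cells is the
same as collapsing the hulls.
\end{proof}

\subsection{Arcs of matings}
It remains to see which internal angles are realized by paths defining a given capture.
The {\em limbs} of $V$ are the closures of the components of $K-\ol V$.
Each limb is attached to $\ol V$ at one point.
A capture is an {\em end-capture} if $O$ lies in one limb, and a {\em cut-capture} otherwise
(see \cite{R10,MT}).

Two capture paths ending at $v$ and having different internal angles form a Jordan curve.
If this curve does not separate $O$, then they define the same capture, by Subsection
\ref{ss:cap}.

\begin{thm}
\label{t:end}
If the center of $\Hc$ is an end-capture of $p_c$, then every point of $\d\Hc-\ol\Bc$ is
represented by a mating of $p_c$ with a quadratic polynomial.
\end{thm}

\begin{proof}
The set $O$ lies in one component of $K-\ol V$, and no capture path ending at $v$ meets this
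component.
So the center of $\Hc$ is defined by a path of any prescribed internal angle.
Apply Theorem \ref{t:main} and Proposition \ref{p:poly}.
\end{proof}

For cut-captures, we need the following known fact.

\begin{lem}
\label{l:limbs}
A limb of $V$ that meets $O$ is attached at internal angle $0$ or $1/2$.
\end{lem}

\begin{proof}
We use the regulated arcs $[x,y]\subset K$ and the Hubbard tree of \cite{DH}.
Let $y_0\in O$, and let $[v,y_0]$ leave $v$ at internal angle $\theta$.
Given an arc $[p^{\circ i}(v),y_i]$ with $i<m$, cut it off at $0$ if it contains $0$.
Then $p$ maps it homeomorphically onto an arc $[p^{\circ (i+1)}(v),y_{i+1}]$, where $y_{i+1}$
is $p(y_i)$ or $c$.
The initial internal angle does not change.
After $m$ steps, we get an arc $[0,y_m]$ with $y_m$ in the cycle of $0$.
Thus $\theta$ belongs to the set of angles, at which the Hubbard tree leaves $0$.
This set is forward invariant under doubling.
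Its image is a single angle, because $c$ is an endpoint of the tree.
That angle is fixed by doubling, so $2\theta=0$.
\end{proof}

Let $I$ be $[0,1/2]$ or $[1/2,1]$.
A hyperbolic component is an {\em $I$-capture component} associated with $p_c$ if its center
is a cut-capture of $p_c$ along a path, whose internal angle is in the interior of $I$.

\begin{thm}
\label{t:cut}
If $\Hc$ is an $I$-capture component associated with $p_c$, then every point of
$\d\Hc-\ol\Bc$ with angle in $I$ is represented by a mating of $p_c$ with a quadratic
polynomial.
\end{thm}

\begin{proof}
Take the closed arc of $\d V$ complementary to the interior of $I$, together with the limbs
attached at its ends.
This connected set contains $O$ by Lemma \ref{l:limbs}.
It misses all capture paths to $v$ with internal angles in the interior of $I$.
So all these paths define the center of $\Hc$.

Now let their internal angles tend to an endpoint of $I$, and pass to a subsequence, along
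which the external angles converge.
The paths converge uniformly to a capture path, whose internal angle is that endpoint.
They eventually lie in a tube around it, so it defines the same capture.
Thus every angle in $I$ is realized, and Theorem \ref{t:main} and Proposition \ref{p:poly}
complete the proof.
\end{proof}

\end{document}
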